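\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{\sc theorem}[section]
\newtheorem{dfn}[thm]{\sc definition}
\newtheorem{lem}[thm]{\sc lemma}
\newtheorem{cor}[thm]{\sc corollary}
\newcommand\prf[1]{\par\noindent{\it Proof {#1} --- }}
\newcommand{\cqfd}{\hfill{$\bullet$}\par\vspace{2ex}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Int}{\operatorname{Int}}
\def\Z{{\bf Z}}
\def\R{{\bf R}}
\def\Sph{{\bf S}}
\def\T{{\bf T}}

\begin{document}

\title{a simply connected 3-manifold which is not a leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge3$ we give simply connected open subsets of $\R^n$ which are
not homeomorphic to any leaf of any $C^0$ foliation of codimension 1 on a
compact manifold. This answers a question of Souza and Schweitzer. The
obstruction comes from the self-embeddings which underlie generalized Reeb
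components.
\end{abstract}

\maketitle

\section{Introduction}

Sondow \cite{son} asked which open manifolds are leaves of foliations of
{\it compact} manifolds. We consider this problem in codimension 1 and up to
homeomorphism.

All surfaces are leaves \cite{cc}. The first manifolds which are not were
found by Ghys \cite{ghy} and by Inaba, Nishimori, Takamura and Tsuchiya
\cite{intt}. They have dimension 3, and the proofs use the torsion of their
fundamental groups. Simply connected examples were then given by Attie and
Hurder \cite{ah} in dimension 6, and by Souza and Schweitzer \cite{ss} from
dimension 5 on. The latter authors asked whether simply connected examples
exist in dimension 3 or 4. Since then, Meni\~no Cot\'on and Schweitzer
\cite{ms1}\cite{ms2} have found exotic smoothings of simply connected
4-manifolds which are not {\it diffeomorphic} to leaves.

The known arguments start from a compact piece of the manifold which cannot
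be repeated indefinitely. Such a piece prevents a leaf from accumulating on
itself. An open subset of $\R^n$ has no such piece, since each of its compact
subsets has a copy in every small ball.

We answer the question in both dimensions: {\it for every $n\ge3$, there are
uncountably many simply connected open subsets of $\R^n$ which are not
leaves.} They have the homotopy type of $\R^n\setminus\Z^n$, which is a leaf.

One step resembles Meigniez's solution \cite{mei} of another realization
problem, that for pseudogroups. He shows that a foliation whose dynamic is a
contraction arises from a self-embedding of a compact manifold, and he turns
the resulting bound on homology into an obstruction. Here a contraction and a
self-embedding are produced by a sphere which does not bound in its own leaf
but bounds in a nearby one. The bound on homology then shows that, in our
examples, copies of an essential sphere remain essential. This takes the place
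of the unrepeatable piece.

\section{Foliations}

We fix some vocabulary and collect standard facts, for which one may consult
\cite{hh}.
\medbreak
Manifolds are topological, and $n\ge3$. In an $n$-manifold, a \emph{sphere} is
a locally flat embedded copy of $\Sph^{n-1}$; it has a bicollar \cite{bro3}. A
\emph{domain} is a closed connected subset which is an $n$-submanifold with
compact, locally flat, possibly empty boundary. A sphere cuts a simply
connected manifold into two domains, and these are simply connected by van
Kampen's theorem. Two ends are \emph{homeomorphic} if some homeomorphism
between neighborhoods of these ends takes the one to the other.
\medbreak
Let $\F$ be a $C^0$ foliation of codimension 1 on a closed $(n+1)$-manifold
$M$. (A tangent or transverse boundary can be removed by doubling.) Since a
simply connected leaf lifts homeomorphically to any covering, we assume that
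$\F$ is transversely oriented. Subsets of a leaf carry the topology of the
leaf.

By a theorem of Siebenmann \cite{sie}\cite{hh}, there is a foliation of
dimension 1 transverse to $\F$. Using a partition of unity, parametrize it as
a continuous flow $(\varphi^s)$. Every point lies in arbitrarily small
\emph{boxes}. A box is an open set identified with the product of an $n$-ball
and an interval, whose horizontal slices (the \emph{plaques}) lie in leaves
and whose vertical segments lie in orbits, oriented upwards. We only use boxes
which are relatively compact in larger ones. Thus a plaque is relatively
compact in its leaf, and a compact subset of a leaf meets only finitely many
plaques of a given box.

\begin{dfn}
Let $f$ be a continuous map from a connected manifold $X$ into a leaf. A
\emph{graph over $f$} is a continuous function $s:X\to\R$ such that the map
$x\mapsto\varphi^{s(x)}(f(x))$ takes its values in one leaf. When $f$ is an
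inclusion, one speaks of a graph over $X$.
\end{dfn}

Locally, this new map is $f$ followed by a homeomorphism between open subsets
of leaves. The map $(x,s)\mapsto\varphi^s(f(x))$ pulls $\F$ back to a
foliation of $X\times\R$ transverse to the lines $x\times\R$, and the graphs
are the leaves which are sections over $X$. In particular:
\begin{enumerate}
\item[(A)] Two graphs over $f$ which agree at one point are equal.
\end{enumerate}
Reeb's local stability theorem takes the following form.
\begin{enumerate}
\item[(B)] Let $X$ be a simply connected domain in a leaf, let $s$ be a graph
over $X$, and let $x_*\in K\subset X$, where $K$ is connected, open and
relatively compact in $X$. For $t$ close to $s(x_*)$ there is a graph $s_t$
over $K$ with $s_t(x_*)=t$, depending continuously on $t$ for the uniform
norm. If $s=0$ and $\delta$ is small, then $(x,t)\mapsto\varphi^{s_t(x)}(x)$
embeds $K\times[-\delta,\delta]$ into $M$.
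\end{enumerate}
We call such an embedding a \emph{thickening}, and for $Y\subset K$ we write
$Y_t$ for the image of $Y\times t$. Every sphere $S$ in a leaf has a
thickening $(S_t)_{|t|\le\delta}$. In a small box, distinct spheres $S_t$ lie
in distinct plaques. Hence:
\begin{enumerate}
\item[(C)] A compact subset of a leaf meets only finitely many of the $S_t$.
\end{enumerate}
\medbreak
Let $E$ be a noncompact domain in a leaf, possibly the whole leaf. Its
\emph{limit set} $\Lambda(E)$ consists of the limits in $M$ of the sequences
which tend to infinity in $E$. It is compact and nonempty, and
$E\cup\Lambda(E)$ is the closure of $E$ in $M$. In a given box, all but
finitely many of the plaques which meet $E$ miss $\partial E$, and so lie in
$E$. It follows that $\Lambda(E)$ is a union of leaves. A noncompact leaf $L$
is \emph{proper} if it is disjoint from $\Lambda(L)$.

\section{The example}

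\begin{dfn}
An open $n$-manifold is \emph{wild} if it is simply connected, has one end,
and has a compact subset which lies in no compact domain bounded by a sphere.
\end{dfn}

The Whitehead manifold is the first example. Let $W_1,W_2,\dots$ be wild
$n$-manifolds, and let $E_i$ be $W_i$ minus the interior of a locally flat
ball. For every $i\ge1$, remove from $\R^n$ the open unit ball centered at
$(3i,0,\dots,0)$, and glue $E_i$ in its place. One obtains a simply connected
manifold
\[W=\R^n\,\#\,W_1\,\#\,W_2\,\#\cdots\]
It has one isolated end $e_i$ in each $E_i$, and one further end $e_\infty$,
which is not isolated. Let $P_k\subset W$ be the domain lying outside the
sphere $|x|=3k+3/2$. These domains are simply connected and form a basis of
neighborhoods of $e_\infty$. The interior of $P_k$ contains $E_i$ for every
$i>k$.

\begin{thm}\label{main}
If the ends $e_1,e_2,\dots$ are pairwise nonhomeomorphic, then $W$ is not
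homeomorphic to any leaf of any $C^0$ foliation of codimension 1 on a compact
manifold.
\end{thm}

\begin{cor}\label{open}
For every $n\ge3$, there are uncountably many pairwise nonhomeomorphic simply
connected open subsets of $\R^n$ which are not homeomorphic to any such leaf.
They are all homotopy equivalent to $\R^n\setminus\Z^n$.
\end{cor}

\prf{} We first find infinitely many wild contractible open subsets of
$\Sph^n$ with pairwise nonhomeomorphic ends.

Let $n=3$. McMillan \cite{mcm} constructed uncountably many pairwise
nonhomeomorphic contractible open subsets of $\Sph^3$. If one of them is not
wild, it is an increasing union of open balls by the Schoenflies theorem
\cite{bro1}, and so it is $\R^3$ \cite{bro2}. Moreover, only countably many
one-ended 3-manifolds share a given end. Indeed they are all obtained from one
of them on replacing some term of a fixed exhaustion with another compact
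3-manifold; and there are countably many ways to do so, since 3-manifolds can
be triangulated. Thus uncountably many ends occur.

Let $n\ge4$. There is a smooth compact contractible $n$-manifold $C$ whose
boundary is not simply connected \cite{maz}\cite{ker}. Let $C_i$ be the
boundary connected sum of $i$ copies of $C$. Its double is a homotopy sphere,
hence is homeomorphic to $\Sph^n$ \cite{sma}\cite{fre}. The fundamental group
at infinity of $\Int C_i$ is the free product of $i$ copies of
$\pi_1\partial C$, so the ends are distinct by Grushko's theorem. No
neighborhood of the end, contained in a collar of $\partial C_i$, is simply
connected. So $\Int C_i$ is wild.

If $W_i$ is open in $\Sph^n$ and one removes a round ball from it, then $E_i$
is an open subset of a closed ball, containing its boundary. So $W$ is open in
$\R^n$. If $W_i$ is contractible, then $E_i$ retracts by deformation onto
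$\partial E_i$, which gives the homotopy type of $W$. Finally, different
subsequences of $(W_i)$ give manifolds with different sets of isolated
ends.\cqfd

Two elementary properties of $W$ will be used.

\begin{lem}\label{easy}
(i) There is a compact subset of $E_i$ outside which every sphere of $E_i$
bounds a compact simply connected domain in $E_i$.

(ii) Let $B$ be an $n$-manifold containing some $P_k$ as a domain. Then the
spheres $\partial E_i$ ($i>k$) are linearly independent in
$H_{n-1}(B;\Z/2)$.
\end{lem}

\prf{} (i) Take a compact connected set $K\subset W_i$ which contains the
removed ball and lies in no compact domain bounded by a sphere. A sphere
disjoint from $K$ cuts $W_i$ into two simply connected domains. One of them is
compact, since $W_i$ has one end. This one does not contain $K$, so it misses
$K$.

(ii) For $i>k$, a proper line in $P_k$ joining $e_i$ to $e_\infty$ has
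intersection number 1 with $\partial E_i$ and 0 with the other spheres.\cqfd

Suppose that a leaf homeomorphic to $W$ accumulates on one of the spheres
$\partial E_i$. It then contains infinitely many nearby copies of this sphere.
The topology of $W$ alone does not prevent them from bounding balls. We shall
see that the compactness of $M$ does.

\section{Generalized Reeb components}

Let $D$ be a compact connected $n$-manifold with connected boundary, and let
$g:D\to\Int D$ be an embedding. The \emph{inductive limit} of $g$ is the open
manifold
\[I(D,g):=\varinjlim\big(D\xrightarrow{\ g\ }D\xrightarrow{\ g\ }D
\xrightarrow{\ g\ }\cdots\big)\]
It is the inner leaf of the generalized Reeb component associated with $g$ by
Alcalde Cuesta, Hector and Schweitzer; see \cite{mei}. The interior of that
component is obtained from $D\times(0,+\infty)$, foliated by its second
projection, through the identifications
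\[(y,t)\sim(g(y),\eta(t))\]
where $\eta$ is a contraction of the halfline. In \cite{mei} these data are
recovered from the holonomy pseudogroup. We recover them from a sphere.

\begin{thm}\label{reeb}
Let $S$ be a sphere in a noncompact leaf $B$, which bounds no compact domain
in $B$. Let $(S_t)_{|t|\le\delta}$ be a thickening of $S$. Assume that some
$S_b$ bounds a compact simply connected domain $D$ in its leaf $L$. Then $L$
is homeomorphic to $I(D,g)$ for some embedding $g:D\to\Int D$.
\end{thm}

This is a variant of Novikov's theorem on vanishing cycles \cite{nov}. Its
extensions to higher dimensions are due to Sullivan \cite{sul} and to Alcalde
Cuesta, Hector and Schweitzer; one of them is applied in \cite{sch} to the
quasi-isometry types of leaves. We need a $C^0$ statement which describes the
given leaf $L$, so we include a proof.
\medbreak
\prf{of theorem \ref{reeb}} Reversing the flow if necessary, $b>0$. Let
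$x_*\in S$ be the base point of the thickening, and
$y_*:=\varphi^b(x_*)\in\partial D$. Call $t\in[0,b]$ \emph{good} if there is
a graph $\sigma_t$ over $D$ such that $\sigma_t(y_*)=t-b$. In this case, put
\[H_t(y):=\varphi^{\sigma_t(y)}(y)\qquad(y\in D)\]
The map $H_t$ is locally injective, so its fibres are finite. By (A), it maps
$\partial D$ homeomorphically onto $S_t$.

\begin{lem}\label{embed}
If $t$ is good and if the leaf containing $S_t$ is not compact, then $H_t$ is
a homeomorphism onto a domain $D_t$ bounded by $S_t$.
\end{lem}

\prf{} In this leaf, the number of preimages of a point is locally constant
outside $S_t$, and it jumps by one across $S_t$. So $S_t$ separates the leaf,
and this number takes some values $m$ and $m+1$ on the two sides. As $H_t(D)$
is compact, $m=0$. In particular no interior point of $D$ is sent into
$S_t$.\cqfd

Thus $0$ is not good. The good values form an open subset of $[0,b]$ by (B),
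and $b$ is good. Let $a$ be the largest value which is not good. For
$t\in(a,b]$, the number $\sigma_t(y)$ is continuous and strictly increasing in
$t$, by (A) and (B).

\begin{lem}\label{escape}
There is a point $p\in D$ such that $\sigma_t(p)\to-\infty$ when $t\to a$.
\end{lem}

\prf{} Otherwise $\sigma_t$ converges pointwise to a finite function
$\sigma_a$. Let $y\in D$. Near $(y,\sigma_a(y))$, the foliation of $D\times\R$
consists of a continuous family of graphs over a connected neighborhood of
$y$. By (A), the restrictions of the $\sigma_t$ belong to this family for $t$
close to $a$; hence so does the restriction of $\sigma_a$. Thus $\sigma_a$ is
a graph over $D$, and $a$ is good, a contradiction.\cqfd

\begin{lem}\label{contraction}
There are an embedding $g:D\to\Int D$ and a map $\eta:(a,b]\to(a,b]$ such
that, for every $t$,
\[\eta(t)<t\qquad\text{and}\qquad H_{\eta(t)}\circ g=H_t\]
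\end{lem}

\prf{} The point $H_t(p)$ runs through the whole negative half-orbit of $p$.
Since $M$ is compact, this half-orbit crosses some plaque $\Pi$ at arbitrarily
negative times. So there is a sequence $t_j$ decreasing strictly to $a$ such
that $H_{t_j}(p)\in\Pi$. The leaf of $\Pi$ contains all the $S_{t_j}$. By (C)
it is not compact, and the domains $D_{t_j}$ are defined.

By (C) again, for large $j$ the plaque $\Pi$ misses $S_{t_j}$, and so lies in
$D_{t_j}$. Fix such a value $u=t_j$, and then a value $v=t_k<u$ such that
$S_v$ misses $D_u$. Since $D_u$ is connected and meets $D_v$, one has
$D_u\subset\Int D_v$. Put
\[g:=H_v^{-1}\circ H_u\]
As $H_v(p)\in\Pi\subset D_u$, one has $p=g(q)$ for some $q\in D$.

The map $t\mapsto\sigma_t(p)$ is an increasing homeomorphism from $(a,b]$ onto
$(-\infty,0]$. Therefore the equation
\[\sigma_{\eta(t)}(p)-\sigma_v(p)=\sigma_t(q)-\sigma_u(q)\]
defines a continuous map $\eta:(a,c]\to(a,b]$, where $u\le c\le b$, and where
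$c=b$ or $\eta(c)=b$. The two functions
\[\sigma_t-\sigma_u\qquad\text{and}\qquad(\sigma_{\eta(t)}-\sigma_v)\circ g\]
are graphs over $H_u=H_v\circ g$, and they agree at $q$. So they are equal,
which gives $H_t=H_{\eta(t)}\circ g$.

The forward $g$-orbit of a point of $\partial D$ is infinite, because $g$ is
injective and its image misses $\partial D$. If one had $\eta(t)=t$, this
orbit would lie in one fibre of $H_t$, which is impossible. Since
$\eta(u)=v<u$, it follows that $\eta(t)<t$ on $(a,c]$. In particular
$c=b$.\cqfd

(End of the proof of theorem \ref{reeb}) Put $b_m:=\eta^m(b)$. By lemma
\ref{contraction}, the leaf $L$ contains all the spheres $S_{b_m}$, and these
are distinct. So $L$ is not compact, and it contains the domains
\[D=D_{b_0}\subset D_{b_1}\subset D_{b_2}\subset\cdots\]
Through the homeomorphisms $H_{b_m}$, each of these inclusions reads as $g$. A
compact connected subset of $L$ which meets $D$ misses $S_{b_m}$ for large
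$m$, and so lies in $D_{b_m}$. Hence these domains exhaust $L$.\cqfd

As in \cite{mei}, an exhaustion by copies of one compact manifold bounds the
homology. For the inner leaf the bound is immediate: with coefficients in any
field, and in every degree $j$,
\[\rank H_j(I(D,g))\le\rank H_j(D)\]
We use it in degree $n-1$.

\begin{cor}\label{essential}
Let $S\subset B$ and $(S_t)$ be as in theorem \ref{reeb}. Let $L$ be a leaf
such that $H_{n-1}(L;\Z/2)\ne0$. Then a domain of $L$ homeomorphic to one of
the $E_i$ meets only finitely many of the spheres $S_t$.
\end{cor}

\prf{} Otherwise, by (C), some $S_b$ lies in this domain and outside the
compact set of lemma \ref{easy}(i). So it bounds a compact simply connected
domain $D$, and $L\cong I(D,g)$. But
$H_{n-1}(D;\Z/2)\cong H^1(D,\partial D;\Z/2)=0$, which contradicts the above
bound.\cqfd

\section{Proof of theorem \ref{main}}

We shall compare a domain with the next sheet above it. The following lemma is
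a form of Dippolito's description \cite{dip} of the thin parts of an open
saturated set. That description was first applied to this problem by Ghys
\cite{ghy}.

\begin{lem}\label{return}
Let $E$ be a noncompact domain in a leaf $B$ disjoint from $\Lambda(E)$. For
$x\in E$, put
\[\tau(x):=\inf\{s>0:\varphi^s(x)\in E\cup\Lambda(E)\}\le+\infty\]

(i) On each compact subset of $E$, the function $\tau$ has a positive lower
bound.

(ii) It tends to $0$ at infinity, and outside some compact subset of $E$ it is
locally a graph.

(iii) The map $\Psi(x,s):=\varphi^s(x)$ is injective on the set
$\{0<s\le\tau(x)\}\subset E\times\R$.

(iv) If $s$ is a graph over a domain $E'\subset E$, and $0<s\le\tau$, then
$x\mapsto\Psi(x,s(x))$ is a homeomorphism from $E'$ onto a domain in a leaf.
\end{lem}

\prf{} (i) Since $x\notin\Lambda(E)$, a small box around $x$ meets
$E\cup\Lambda(E)$ only in the plaque of $x$.

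(ii) Let $x_k$ tend to infinity in $E$. After extraction, $x_k$ converges in
$M$ to some $z\in\Lambda(E)$, and in a box around $z$ the plaques $\Pi_k$ of
the $x_k$ lie in $E$ and have strictly monotone heights. If the heights
increase, the plaque of $z$ lies above $x_k$; if they decrease, $\Pi_{k-1}$
does. In both cases $\tau(x_k)\to0$. This proves the first assertion.

Consequently, for $x$ outside a compact set, the orbit segment from $x$ to
$\varphi^{\tau(x)}(x)$ lies in a box disjoint from $\partial E$. In this box,
$E\cup\Lambda(E)$ is a closed union of plaques. So, near $x$, the function
$\tau$ is the time needed to reach the next of these plaques.

(iii) If $\Psi(x,s)=\Psi(y,s')$ and $s\ge s'$, then $\varphi^{s-s'}(x)=y\in E$
and $s-s'<\tau(x)$. Hence $s=s'$ and $x=y$.

(iv) By (iii), it is enough to prove that the map is proper. If it is not,
there is a sequence $x_k$ tending to infinity whose images converge, in their
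leaf, to a point $z$. Take a box around $z$. For large $k$, the image of $x_k$
lies in the plaque $\Pi$ of $z$. Since $s(x_k)\to0$, the point $x_k$ lies in a
plaque $\Pi_k\subset E$ strictly below $\Pi$, and $\Pi_k\to\Pi$. For $l\gg k$
the plaque $\Pi_l$ lies strictly between $\Pi_k$ and $\Pi$. Thus
$\tau(x_k)<s(x_k)$, a contradiction.\cqfd

From now on, assume that $W$ is homeomorphic to a leaf $L$, and identify them.
Write $\Lambda:=\Lambda(L)$.

\begin{lem}\label{norec}
No leaf $B\subset\Lambda$ contains a domain homeomorphic to one of the $P_k$.
\end{lem}

\prf{} Let $P\subset B$ be such a domain. Let $E,E'\subset P$ be the copies of
$E_{k+1},E_{k+2}$, and let $S,S'$ be their boundaries. By lemma
\ref{easy}(ii), neither sphere bounds a compact domain in $B$, and both
$H_{n-1}(B;\Z/2)$ and $H_{n-1}(L;\Z/2)$ have infinite rank. So corollary
\ref{essential} applies to either sphere, and to either leaf. We shall find in
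$L$ two disjoint copies of $E$, or two of $E'$.
\smallbreak
{\it Step 1: choosing between $E$ and $E'$.} Join $S$ to $S'$ by an arc
$\gamma$ in $\Int P$ whose interior misses $E\cup E'$. By (B), some
neighborhood of $S\cup\gamma\cup S'$ has a thickening. Since
$B\subset\Lambda$, the set $(S\cup\gamma\cup S')_t$ lies in $L$ for a sequence
of nonzero values of $t$ tending to $0$. We may assume that they are positive.

For such a $t$, the sphere $S_t$ cuts $L$ into two domains. Let $G_t$ be the
one which does not contain $\gamma_t$. Near $S_t$, it is the side which
corresponds to $E$ through the thickening. Define $G'_t$ in the same way from
$S'_t$. The domain $G'_t$ is connected, misses $S_t$, and has its boundary
outside $G_t$. So $G_t$ and $G'_t$ are disjoint, and one of them is not a
neighborhood of $e_\infty$.

Exchanging $E$ and $E'$ if necessary, we get a set $\Theta\subset(0,\delta]$
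accumulating at $0$ such that, for each $t\in\Theta$, the domain $G_t$ misses
some $P_m$. It then lies in the union of a compact set with $E_1,\dots,E_m$.
By (C) and corollary \ref{essential},
\begin{equation}\label{finite}
\text{for $t\in\Theta$, the domain $G_t$ meets only finitely many spheres $S_u$.}
\end{equation}
\smallbreak
{\it Step 2: a region above $E$.} By corollary \ref{essential} applied in $B$,
the domain $E$ meets only finitely many $S_u$. So $\Lambda(E)$ misses $S$.
Being a union of leaves, it misses $B$, and lemma \ref{return} applies to $E$.

Since $E$ has one end, $\tau$ is a graph over some connected open set
$A\subset E$ with compact complement. Let $K$ be a connected, relatively
compact open subset of $E$ which contains $S$ and $E\setminus A$. As $E$ is
simply connected, (B) gives graphs $s_u$ over $K$, for $0\le u\le\epsilon$,
which we number so that $s_u$ carries $S$ to $S_u$. For small $\epsilon$, one
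has $s_\epsilon<\tau$ on $K$. Consider the open subset of $E\times\R$
\[\Omega:=\{x\in A,\ 0<s<\tau(x)\}\ \cup\ \{x\in K,\ 0<s<s_\epsilon(x)\}\]
with the foliation pulled back by $\Psi$. The map $\Psi$ is injective on
$\Omega$.
\smallbreak
{\it Step 3: a copy of $E$ in $L$.} Let $t\in\Theta$, $t<\epsilon$. Let $\ell$
be the leaf of $\Omega$ which contains the graph $s_t$. Then
$\Psi(\ell)\subset L$. By injectivity, the only points of $\ell$ sent into
$S_t$ are those of the graph $s_t$ over $S$, and near them $\ell$ is sent into
$G_t$. So $\ell\cap\Psi^{-1}(G_t)$ is nonempty, open and closed in $\ell$;
that is, $\Psi(\ell)\subset G_t$.

By (\ref{finite}), the leaf $\ell$ contains only finitely many of the graphs
$s_u$. Let $s_w$ be the lowest one; then $0<w\le t$. Every point of $\Omega$
lying below $s_w$ belongs to some $s_u$. Hence, over each $x\in K$, the lowest
point of $\ell$ is $(x,s_w(x))$.

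The region $\{x\in A,\ 0\le s\le\tau(x)\}$ is a bundle of compact intervals,
whose foliation is transverse to the fibres and has the sections $0$ and
$\tau$ as leaves. So each path in $A$ induces an increasing homeomorphism
between the fibres over its endpoints, and this homeomorphism preserves
$\ell$. Now $A$ is connected and meets $K$. Therefore $\ell$ has a lowest
point over every point of $A$, and these lowest points form a graph over $A$,
which coincides with $s_w$ on $A\cap K$.

Thus $s_w$ extends to a graph over $E$, lying strictly between $0$ and $\tau$.
By lemma \ref{return}(iv), its image is a domain in $L$ homeomorphic to $E$.
\smallbreak
Repeat step 3 with an element of $\Theta$ smaller than $w$. One gets a second
graph, and by (A) and the injectivity of $\Psi$ the two domains are disjoint.
Their ends are two distinct isolated ends of $W$ which are homeomorphic,
against the hypothesis.\cqfd

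(Continuation of the proof of theorem \ref{main}) By lemma \ref{norec}, the
leaf $L$ is not contained in $\Lambda$; so it is proper. Apply lemma
\ref{return} to $L$ itself. For $k$ large enough, $\tau$ is a graph over
$P_k$, and
\[h(x):=\varphi^{\tau(x)}(x)\]
maps $P_k$ homeomorphically onto a domain in some leaf contained in
$L\cup\Lambda$. By lemma \ref{norec} again, this leaf is $L$.

For $i>k$, the end of the domain $h(E_i)$ is an isolated end of $L$
homeomorphic to $e_i$. So it is $e_i$. Hence there is a compact set
$K_i\subset E_i$, containing $\partial E_i$, such that every
$x\in E_i\setminus K_i$ satisfies $h(x)\in E_i$ and $x\in h(E_i)$. In other
words, along the orbit of such an $x$, {\it both the next and the previous
point of $L\cup\Lambda$ exist and belong to $E_i$.}

Say that $E_i$ \emph{spirals on a point $q\in\Lambda$ from below} if the
points of $L$ on a short orbit segment arriving at $q$ accumulate at $q$ and
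all belong to $E_i$. Spiralling from above is defined in the same way. This
property is constant along the plaques of a box disjoint from $\partial E_i$,
so it depends only on the leaf of $q$. Clearly, at most one $E_i$ spirals on a
given leaf from a given side.

\begin{lem}\label{spiral}
For every $i>k$, the domain $E_i$ spirals from some side on some point
$q_i\in\Lambda$. On that side, $q_i$ is the endpoint of an orbit segment which
meets $L$ and contains no other point of $\Lambda$.
\end{lem}

\prf{} Take $z\in\Lambda(E_i)\subset\Lambda$, and a box around $z$ disjoint
from $K_i$. The vertical segment through $z$ contains a point $x_0\in E_i$.
Let $q_i$ be the first point of $\Lambda$ on the way from $x_0$ to $z$. The
point of $L\cup\Lambda$ which follows $x_0$ in this direction is some
$x_1\in E_i$, which therefore lies strictly between $x_0$ and $q_i$.
Repeating, one gets an infinite monotone sequence of consecutive points of
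$L\cup\Lambda$, all in $E_i$. They lie in distinct plaques, so their limit
belongs to $\Lambda$, and it is $q_i$.\cqfd

The side is the same for all $i$ in some infinite set $J$; reversing the flow
if necessary, it is the lower side. The leaves $B_i$ through the points $q_i$
($i\in J$) are then pairwise distinct. This contradicts the fact, due to
Dippolito \cite{dip}, that a connected open saturated set has only finitely
many border leaves. For completeness, here is the argument in our case.

For $x\in L$, let $r(x)\le+\infty$ be the time at which the positive
half-orbit of $x$ first meets $\Lambda$. For $i\in J$, let $O_i\subset L$ be
the set of those $x$ for which this happens in $B_i$. The sets $O_i$ are
pairwise disjoint, and they are nonempty by lemma \ref{spiral}.

We claim that $\sup_{O_i}r\to0$ when $i\to\infty$. Otherwise one has, for some
$c>0$ and infinitely many $i$, orbit segments of length $c$ which meet
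$\Lambda$ only at their upper endpoint, this endpoint being in $B_i$. After
extraction, these endpoints converge in a box, where they lie in distinct
plaques. Of two of them which are close enough, the plaque of the lower one
cuts the segment arriving at the higher one. This is impossible, since that
plaque lies in $\Lambda$.

Fix $c>0$ such that every orbit segment of length at most $c$ lies in a box.
The set $\{r\le c\}$ is closed in $L$, because $\Lambda$ is compact and
disjoint from $L$. If $r(x)\le c$, then the points of $L$ close to $x$ first
meet $\Lambda$ in the same plaque as $x$ does. Hence $O_i$ is open and closed
in $L$ as soon as $\sup_{O_i}r\le c$. Thus $O_i=L$ for every large $i\in J$,
which is absurd. Theorem \ref{main} is proved.\cqfd

In class $C^2$, two summands are enough.

\begin{cor}\label{two}
There are uncountably many pairwise nonhomeomorphic open subsets of $\R^3$,
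homotopy equivalent to $\Sph^2$, which are not homeomorphic to any leaf of any
$C^2$ foliation of codimension 1 on a closed manifold.
\end{cor}

\prf{} An end is \emph{periodic} if it has a neighborhood $V$ with a
self-embedding whose iterated images form a basis of neighborhoods of this
end. In a transversely oriented $C^2$ foliation of codimension 1 on a compact
manifold, a proper leaf with finitely many ends has only smoothly periodic
ends \cite{ms2}. Such an end is determined by a smooth compact cobordism and a
gluing, so only countably many of them exist up to homeomorphism.

By the proof of corollary \ref{open}, uncountably many other ends occur among
the wild contractible open subsets $U$ of $\Sph^3$. For such a $U$, the
manifold $U\#U$ is open in $\R^3$, is homotopy equivalent to $\Sph^2$, and is
not a proper leaf. But if it were a leaf, it would be proper: by corollary
\ref{essential}, it would meet only finitely many spheres in a thickening of
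its middle sphere.\cqfd

\section{Questions}

Theorem \ref{main} fails when all the summands are equal to the Whitehead
manifold $U$. Indeed, $U$ is the inductive limit of a self-embedding of the
solid torus, which may be taken equal to the identity on a small ball
$\Delta$. The corresponding generalized Reeb component contains a tube
$\Delta\times\Sph^1$ foliated by balls. So does $\T^3\times\Sph^1$, with a
linear foliation by dense copies of $\R^3$. Remove the two tubes and glue the
boundaries. The result has leaves homeomorphic to $\R^3\#U\#U\#\cdots$. This
leaves an intermediate case open.

{\it Question ---} Can $W$ be a leaf if infinitely many different ends occur
among the $e_i$, each of them infinitely often?
\medbreak
Corollary \ref{two} uses the class $C^2$ only through the periodicity of the
ends of proper leaves, which fails in class $C^1$ \cite{men}.

{\it Question ---} Is there a simply connected 3-manifold with finitely many
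ends which is not a leaf in class $C^0$?
\medbreak
Finally, our method needs a sphere which does not bound, and so it says
nothing about the summands themselves.

{\it Question ---} Is every contractible open 3-manifold a leaf in
codimension 1?

\end{document}
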